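\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Sh}{\mathbf{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Free}{\mathbb{F}_{\mathscr{Q}_{\mathrm{conv}}}}
\DeclareMathOperator{\PCSP}{PCSP}
\DeclareMathOperator{\SA}{SA}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

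\begin{document}

\title{The Sherali-Adams Lower Bound\\ for Approximate Graph Colouring through an Urn}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Ciardo and \v{Z}ivn\'y proved that no constant level of the Sherali-Adams hierarchy solves approximate graph colouring. We give a one-page proof of this theorem by writing down a Sherali-Adams solution for $3$-colouring a shift graph. Numbers are drawn without replacement from an urn holding $n$ copies of each of $1,\dots,n$, and consecutive numbers are compared. The three possible outcomes of a comparison are the three colours. We also give a short proof of the same authors' characterisation of Sherali-Adams acceptance by tensor powers.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Why does linear programming fail to tell a $3$-colourable graph from a graph of huge chromatic number? For constants $3\leq c\leq d$, the task of separating the graphs of chromatic number at most $c$ from those of chromatic number greater than $d$ is known as \emph{approximate graph colouring}~\cite{GJ76}. It is a central example of a \emph{promise constraint satisfaction problem} ($\PCSP$)~\cite{BBKO21}. The $k$-th level of the Sherali-Adams hierarchy~\cite{SA90} attacks it by looking for a random proper $c$-colouring of every set of at most $k$ vertices, with distributions that agree where the sets overlap. Ciardo and \v{Z}ivn\'y~\cite{CZ22} showed that this fails for all constants $c$, $d$, and $k$.

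Their proof is written in the language of tensor powers. Once that language is removed, the following steps remain. First, the $k$-th level accepts every graph as $k$-colourable. Second, passing to line digraphs preserves acceptance and halves the level. Third, by two bounds of Harner and Entringer~\cite{HE72}, it changes the chromatic number logarithmically. Fourth, the construction is iterated until the gain in colours outruns the loss in levels, which settles $c\geq 4$. Finally, $c=3$ takes a further reduction, based on a special $3$-colouring of the second line digraph of the $4$-clique~\cite{KOWZ23}. To our knowledge, this is the simplest proof in the literature.

\paragraph{Contributions}
We reprove the two main theorems of~\cite{CZ22}, independently of each other.

\medskip\noindent\textbf{(1) Non-solvability of approximate graph colouring}
We construct a solution with three colours directly, for every level. The argument has no reduction between templates, no iteration, and no separate case for $c=3$. Its only estimate is $k(k+2)\leq(k+1)^2$. The idea is to start from random labels that are allowed to \emph{repeat}. With $n$ copies of each of $n$ numbers we can label $n^2$ points at once, and yet $n+1$ labels can be neither all equal nor strictly monotone. This is enough to break symmetry with three colours.

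\medskip\noindent\textbf{(2) Sherali-Adams acceptance}
The characterisation of acceptance through tensor powers is not needed for \textbf{(1)}. For completeness, we derive it in a few lines by treating tensors as distributions of random tuples.

\paragraph{Organisation}
Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:overview} states the results. The whole proof of the lower bound is in Section~\ref{sec:colouring}. Section~\ref{sec:acceptance} deals with acceptance.

\paragraph{Related work}
Our argument owes two ideas to~\cite{CZ22}. The solution given there for cliques amounts to sampling without replacement, from an urn with distinct labels. Moreover, the instances used there are iterated line digraphs of cliques. Ours are their subgraphs on increasing tuples, the \emph{shift graphs} of Erd\H{o}s and Hajnal~\cite{EH68}, whose large chromatic number is classical. Breaking symmetry along a path by comparing neighbouring labels is familiar from the work of Cole and Vishkin~\cite{CV86}. Colouring a word by the parity of the length of a run is also a known device. For instance, Petyuk~\cite[Theorem~3]{Pet22} uses it to $3$-colour binary de Bruijn graphs with their loops removed. Lemma~\ref{lem:runs} is a ternary rule of this kind.

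The line digraph step of~\cite{CZ22}, suggested by Opr\v{s}al, fits into the general theory of reductions of Dalmau and Opr\v{s}al~\cite{DO24}. It is used again in~\cite{CZcrystal}, where the lower bound is extended to a hierarchy that also solves linear Diophantine equations. The acceptance characterisation is extended to other hierarchies in~\cite{CZminion}. Lower bounds with linearly many levels are known for local consistency~\cite{AD22} and for cohomological consistency~\cite{CGP26}. Recent preprints~\cite{FMW26,OAI26} establish that approximate graph colouring is NP-hard. The lower bound considered here is unconditional, and we use none of these results.

\section{Preliminaries}
\label{sec:prelims}

We write $[n]=\{1,\dots,n\}$. For a tuple $\bx=(x_1,\dots,x_r)$, the set of its entries is $\{\bx\}$, and $\bx_\bi=(x_{i_1},\dots,x_{i_k})$ for $\bi\in[r]^k$. Maps act on tuples entrywise. A tuple is \emph{constant} if all its entries are equal. The notation $f\sim\lambda$ means that the random object $f$ has distribution $\lambda$.

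\paragraph{Promise CSPs}
A $\sigma$-structure $\A$ has a domain $A$ and a relation $R^\A\subseteq A^r$ for each symbol $R$ of arity $r$ in the signature $\sigma$. All structures are finite, except for the free structures defined below. We write $\X\to\A$ if there is a \emph{homomorphism} from $\X$ to $\A$, i.e., a map $X\to A$ sending each $R^\X$ into $R^\A$. Given $\A\to\B$, the problem $\PCSP(\A,\B)$ is to distinguish inputs with $\X\to\A$ from inputs with $\X\not\to\B$. Graphs are structures with one symmetric binary relation, and $\K_c$ is the $c$-clique. Thus, approximate graph colouring is $\PCSP(\K_c,\K_d)$.

\paragraph{Sherali-Adams LP hierarchy}
We use the linear program of~\cite{CZ22}, phrased in terms of distributions. Let $U$ and $V$ range over the nonempty subsets of $X$ of size at most $k$. Then $\SA^k(\X,\A)$ \emph{accepts} if there are probability distributions $\lambda_V$ on the maps $V\to A$, and $\lambda_{R,\bx}$ on the maps $\{\bx\}\to A$ for all $R\in\sigma$ and $\bx\in R^\X$, such that
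\begin{itemize}
\item[(a)] if $f\sim\lambda_V$ and $U\subseteq V$, then $f|_U\sim\lambda_U$;
\item[(b)] if $g\sim\lambda_{R,\bx}$ and $U\subseteq\{\bx\}$, then $g|_U\sim\lambda_U$;
\item[(c)] if $g\sim\lambda_{R,\bx}$, then $g(\bx)\in R^\A$ with probability $1$.
\end{itemize}
These are linear constraints with integer coefficients, so a solution can be taken rational if one exists. The level $\SA^k$ \emph{solves} $\PCSP(\A,\B)$ if $\X\to\B$ whenever $\SA^k(\X,\A)$ accepts.

Suppose that $k\geq 2$, $\X$ is a graph, and $\A=\K_c$. It is then enough to find distributions $\lambda_V$ that satisfy~(a) and are supported on proper colourings of the subgraph induced by $V$. Indeed, setting $\lambda_{R,(u,v)}=\lambda_{\{u,v\}}$ gives~(b) and~(c).

\paragraph{Tensors}
The following notions from~\cite{CZ22,BBKO21} occur only in Theorem~\ref{thm:acceptance}. The \emph{$k$-th tensor power} $\A^{\otimes k}$ has domain $A^k$. For $R\in\sigma$ of arity $r$, its relation $R$ has arity $r^k$ and consists of the arrays $(\ba_\bi)_{\bi\in[r]^k}$ with $\ba\in R^\A$. The domain of the \emph{free structure} $\Free(\B)$ is the set of rational probability distributions on $B$. Its relation $R$ consists of the tuples of coordinate marginals of rational probability distributions on $R^\B$. Finally, $\A$ is \emph{$k$-enhanced} if $\sigma$ has a $k$-ary symbol $R_k$ with $R_k^\A=A^k$.

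\section{Overview of Results and Techniques}
\label{sec:overview}

Our main goal is a simple proof of the following result.

\begin{thm}[\cite{CZ22}]
\label{thm:colouring}
For all $3\leq c\leq d$ and all $k\in\N$, $\SA^k$ does not solve $\PCSP(\K_c,\K_d)$.
\end{thm}

The hierarchy will be fooled by the following graphs.

\begin{defn}
The vertices of the \emph{shift graph} $\Sh_{n,N}$ are the tuples $(x_0,\dots,x_n)$ with $x_0<\dots<x_n$ in $[N]$. For all $x_0<\dots<x_{n+1}$ in $[N]$, an edge joins $(x_0,\dots,x_n)$ to $(x_1,\dots,x_{n+1})$.
\end{defn}

Take $n=k+1$, and fill an urn with $n$ balls of each value $1,\dots,n$. To colour $k$ vertices, draw one ball for each element of $[N]$ that occurs in at least one of them. Each vertex becomes a sequence of $n+1$ values, and comparing consecutive values gives a word of length $n$ over $\{{<},{=},{>}\}$. The contents of the urn prevent this word from being constant. We read the colour off the place where the word first changes.

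\begin{example}
For $k=2$, the urn holds $1,1,1,2,2,2,3,3,3$, and an edge involves five elements $x_0<\dots<x_4$. Suppose that they draw $2,2,2,3,1$. The endpoints of the edge become $(2,2,2,3)$ and $(2,2,3,1)$, with words $({=},{=},{<})$ and $({=},{<},{>})$. In both words a run of ``$=$'' is followed by ``$<$'', but the two runs have lengths of opposite parity. The rule in Lemma~\ref{lem:runs} gives them the colours ``$>$'' and ``$<$'', respectively.
\end{example}

The second result describes acceptance for arbitrary structures.

\begin{thm}[\cite{CZ22}]
\label{thm:acceptance}
For $k\geq 2$ and $k$-enhanced $\sigma$-structures $\X$ and $\A$, acceptance of $\SA^k(\X,\A)$ is equivalent to $\X^{\otimes k}\to\Free(\A^{\otimes k})$.
\end{thm}

Here one side speaks of random maps on sets, and the other of random tuples. The only point to check is that a random tuple gives equal values to repeated variables, so that it defines a map.

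\section{Sherali-Adams and graph colouring}
\label{sec:colouring}

We first colour non-constant words so that a shift always changes the colour.

\begin{lem}
\label{lem:runs}
Let $C$ be a set of three symbols and let $n\geq 2$. There is a map $\varphi$ from the non-constant tuples in $C^n$ to $C$ such that
\[
\varphi(s_1,\dots,s_n)\neq\varphi(s_2,\dots,s_{n+1})
\]
whenever both tuples are non-constant.
\end{lem}

\begin{proof}
A non-constant tuple $\bs=(s_1,\dots,s_n)$ begins with $t\geq 1$ copies of a symbol $p$, followed by a symbol $q\neq p$. Let $r$ be the third symbol, and set
\[
\varphi(\bs)=\begin{cases} q&\text{if $t$ is odd,}\\ r&\text{if $t$ is even.}\end{cases}
\]
Note that no tuple is mapped to its own first entry. Let $\bs'=(s_2,\dots,s_{n+1})$ be non-constant. If $t=1$, then $\varphi(\bs)=q$ is the first entry of $\bs'$, so it differs from $\varphi(\bs')$. If $t\geq 2$, then $\bs'$ begins with $t-1$ copies of $p$ followed by $q$, so one of $\bs,\bs'$ is mapped to $q$ and the other to $r$.
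\end{proof}

\begin{thm*}[Theorem~\ref{thm:colouring} restated]
For all $3\leq c\leq d$ and all $k\in\N$, $\SA^k$ does not solve $\PCSP(\K_c,\K_d)$.
\end{thm*}

\begin{proof}
A solution of $\SA^2$ contains a solution of $\SA^1$, so we may assume $k\geq 2$. Let $n=k+1$. By Ramsey's theorem~\cite{Ram30}, there is an $N$ such that every colouring of the $(n+1)$-subsets of $[N]$ with $d$ colours is constant on the $(n+1)$-subsets of some set $\{x_0<\dots<x_{n+1}\}$. In particular, $(x_0,\dots,x_n)$ and $(x_1,\dots,x_{n+1})$ get the same colour. Hence, $\X=\Sh_{n,N}$ satisfies $\X\not\to\K_d$. We show that $\SA^k(\X,\K_c)$ accepts, using only three of the $c$ colours, which we name $C=\{{<},{=},{>}\}$.

Consider an urn with $n^2$ balls, $n$ of each value $1,\dots,n$. Given a nonempty set $V$ of at most $k$ vertices, let $L(V)\subseteq[N]$ be the set of all their entries. Since
\[
|L(V)|\leq k(n+1)=n^2-1,
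\]
we can choose a uniformly random injection $h$ from $L(V)$ to the set of balls. For a vertex $\bx=(x_0,\dots,x_n)\in V$, let $a_i$ be the value of the ball $h(x_i)$. Define $\bs_h(\bx)=(s_1,\dots,s_n)\in C^n$ by letting $s_i$ be ``$<$'', ``$=$'', or ``$>$'' according as $a_{i-1}<a_i$, $a_{i-1}=a_i$, or $a_{i-1}>a_i$.

The sequence $a_0,\dots,a_n$ is not constant, as only $n$ balls have any given value. It is not strictly increasing or strictly decreasing, as there are only $n$ values. Therefore, $\bs_h(\bx)$ is non-constant. With $\varphi$ as in Lemma~\ref{lem:runs}, let $\lambda_V$ be the distribution of the random map
\[
f_h:V\to C,\qquad f_h(\bx)=\varphi(\bs_h(\bx)).
\]

The words of two adjacent vertices in $V$ have the form $(s_1,\dots,s_n)$ and $(s_2,\dots,s_{n+1})$, so $f_h$ is a proper colouring by Lemma~\ref{lem:runs}. It remains to check~(a). Let $\emptyset\neq U\subseteq V$. The restriction of $h$ to $L(U)$ is a uniformly random injection, because all injections on $L(U)$ have equally many extensions to $L(V)$. Moreover, $f_h|_U$ is obtained from this restriction by the rule that defines $\lambda_U$. Thus, $f_h|_U\sim\lambda_U$.
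\end{proof}

\begin{rem}
Ramsey's theorem is only a convenience, as the following standard argument (cf.~\cite{HE72}) shows. Given a proper $d$-colouring of $\Sh_{n,N}$, assign to each vertex $(x_0,\dots,x_{n-1})$ of $\Sh_{n-1,N}$ the set of colours of its extensions $(x_0,\dots,x_{n-1},z)$. The colour of $(x_0,\dots,x_n)$ lies in the set of $(x_0,\dots,x_{n-1})$ but not in that of $(x_1,\dots,x_n)$, so $\Sh_{n-1,N}\to\K_{2^d}$. Since $\Sh_{0,N}=\K_N$, this bounds $N$ in terms of $n$ and $d$. The resulting instances grow much faster with $k$ than those of~\cite{CZ22}, which is immaterial for Theorem~\ref{thm:colouring}.
\end{rem}

\section{Sherali-Adams acceptance}
\label{sec:acceptance}

\begin{thm*}[Theorem~\ref{thm:acceptance} restated]
For $k\geq 2$ and $k$-enhanced $\sigma$-structures $\X$ and $\A$, acceptance of $\SA^k(\X,\A)$ is equivalent to $\X^{\otimes k}\to\Free(\A^{\otimes k})$.
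\end{thm*}

\begin{proof}
By definition, a homomorphism $\X^{\otimes k}\to\Free(\A^{\otimes k})$ is a family of rational distributions $\xi(\by)$ on $A^k$, one for each $\by\in X^k$, with the following property. For each $R\in\sigma$ of arity $r$ and each $\bx\in R^\X$, there is a random tuple $\ba\in R^\A$, with a rational distribution, such that
\begin{equation}
\label{eq:hom}
\ba_\bi\sim\xi(\bx_\bi)\qquad\text{for all }\bi\in[r]^k.
\end{equation}

Given a rational solution of $\SA^k(\X,\A)$, let $\xi(\by)$ be the distribution of $f(\by)$ for $f\sim\lambda_{\{\by\}}$. For $\bx\in R^\X$, take $\ba=g(\bx)$ with $g\sim\lambda_{R,\bx}$. Then $\ba\in R^\A$ by~(c), and~\eqref{eq:hom} follows from~(b) with $U=\{\bx_\bi\}$.

Conversely, let $\xi$ be a homomorphism, and take $R$, $\bx$, and $\ba$ as in~\eqref{eq:hom}. Suppose that $x_\alpha=x_\beta$. The index tuples $\bi=(\alpha,\dots,\alpha)$ and $\bj=(\alpha,\dots,\alpha,\beta)$ satisfy $\bx_\bi=\bx_\bj$, so $\ba_\bj$ has the same distribution as $\ba_\bi$, which is always a constant tuple. As $k\geq 2$, this gives $a_\alpha=a_\beta$ with probability $1$. Hence, $\ba=g(\bx)$ for a random map $g:\{\bx\}\to A$. Let $\lambda_{R,\bx}$ be its distribution. Then~(c) holds, and~\eqref{eq:hom} becomes
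\begin{equation}
\label{eq:maps}
g(\by)\sim\xi(\by)\qquad\text{for }g\sim\lambda_{R,\bx}\text{ and all }\by\in\{\bx\}^k.
\end{equation}
For each nonempty $U\subseteq X$ with $|U|\leq k$, fix $\by^U\in X^k=R_k^\X$ with $\{\by^U\}=U$, and set $\lambda_U=\lambda_{R_k,\by^U}$. If $U\subseteq\{\bx\}$, $g\sim\lambda_{R,\bx}$, and $f\sim\lambda_U$, then $g(\by^U)$ and $f(\by^U)$ both have distribution $\xi(\by^U)$ by~\eqref{eq:maps}. A map on $U$ is determined by the image of $\by^U$, so $g|_U\sim\lambda_U$. This proves~(b), and~(a) is the special case $(R,\bx)=(R_k,\by^V)$.
\end{proof}

\end{document}
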